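\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\Sph}{\mathbb S}

\begin{document}

\title[Linear stability for the volume of the convex hull]{Linear stability for the volume of the convex hull of two touching copies of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52A40, 52A38, 52A20}
\keywords{convex hull, volume inequality, stability, translation, reflection, spherical Radon transform.}

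\begin{abstract}
The largest volume of the convex hull of a convex body of unit volume and an intersecting translate, or a copy reflected about one of its points, is minimal exactly for ellipsoids. We show that in dimensions $n\ge3$ the excess over the minimum bounds the volume distance from ellipsoids linearly. For reflections this is the distance of the body itself. For translates it is the distance of the difference body, while that of the body enters quadratically. The exponents and the order of the constants in $n$ are best possible.
\end{abstract}

\maketitle

\section{Introduction}

F\'ary and R\'edei \cite{FR} showed in 1950 that the volume of the convex hull of two convex bodies in uniform motion depends convexly on time. Rogers and Shephard \cite{RS} extended this to \emph{linear parameter systems}, that is, to convex hulls of bounded sets of points moving parallel to a fixed line, each with its own constant speed. They applied their theorem to the following quantities.

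\begin{defi}
For a convex body $K$ in $\R^n$, let
\[
c^{tr}(K)=\max_{x\in K-K}\frac{\vol(\conv(K\cup(x+K)))}{\vol(K)},\qquad
c_0(K)=\max_{x\in K}\frac{\vol(\conv(K\cup(2x-K)))}{\vol(K)}.
\]
\end{defi}

By \cite{RS}, both are at least $1+\frac{2v_{n-1}}{v_n}$, where $v_n$ is the volume of the unit ball $\B^n$. Rogers and Shephard conjectured that only ellipsoids attain this bound. This was proved by G.Horv\'ath and L\'angi \cite[Theorems 1 and 3]{GL}, and follows also from the work of Martini and Mustafaev \cite{MM}. Our aim is to find how fast the two quantities grow as $K$ moves away from ellipsoids.

\begin{defi}
The \emph{affine asymmetry} $A(K)$ is the minimum of $\vol(K\triangle E)/\vol(K)$ over the ellipsoids $E$ with $\vol(E)=\vol(K)$.
\end{defi}

The proof in \cite{GL} rests on Petty's projection inequality, and stability versions of the latter carry over to $c^{tr}(K)$. B\"or\"oczky \cite{Bo} obtained one with exponent $1680n$. Recently Lin and Wu \cite{LW} reached the exponent $2$, which gives $c^{tr}(K)\ge c^{tr}(\B^n)+\gamma_nA(K)^2$ with an unspecified $\gamma_n>0$. They also showed that for Petty's inequality this exponent cannot be lowered, even for centrally symmetric bodies.

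For convex hulls more is true. In Section~\ref{sec:main} we prove that, for $n\ge3$ and with an absolute constant $\gamma>0$,
\[
c^{tr}(K)-c^{tr}(\B^n)\ge\gamma\left(\frac{A(K-K)}{n^{3/2}}+\frac{A(K)^2}{n^{1/2}}\right),\qquad
c_0(K)-c_0(\B^n)\ge\gamma\,\frac{A(K)}{n^{3/2}}.
\]
The main point is the two linear terms. The auxiliary estimates that keep the constants under control are proved in Sections~\ref{sec:bright} and~\ref{sec:radial}. In Section~\ref{sec:sharp} we show that none of the exponents and none of the powers of $n$ can be improved, and that the linear terms fail in the plane. Section~\ref{sec:remarks} contains some remarks and a question.

Several ideas come from earlier work. Linearization at the ball by means of the spherical Radon transform is used for related problems in \cite{FNRZ,ANRSY,LW}. Passing from local to global stability along a continuous symmetrization is a device of Christ \cite{Ch} and of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}, and the truncation in Section~\ref{sec:radial} is modelled on the latter paper. Testing the brightness function against zonoids goes back to Petty (cf. \cite[Chapter 9]{Ga}). Hypercontractivity was applied to the Radon transform by Klartag and Regev \cite{KR}.

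Throughout, $\K_n$ is the family of convex bodies in $\R^n$, $o$ is the origin, and $d=n-1$. The letters $C$ and $\gamma$ denote positive absolute constants that may change from line to line. Unmarked integrals and the norms $\|\cdot\|_p$ refer to the uniform probability measure $\sigma$ on $\Sph^{n-1}$, and $\bar f=\int f$. The even and odd parts of $f$ are $f^e$ and $f^o$, and $f_\pm=\max\{\pm f,0\}$. We write $\rho_K$ for the radial function of $K$, and $b_K(u)=\vol_{n-1}(K|u^\perp)/v_{n-1}$ for its normalized brightness. Recall that $v_{n-1}/v_n$ is of order $\sqrt n$. For standard facts on convex bodies we refer to \cite{Sch}.

Let $H_k$ be the space of spherical harmonics of degree $k$, $N_k$ its dimension, and $\lambda_k=k(k+n-2)$ the eigenvalue of $-\Delta$ on it. The component $f_k$ of $f$ in $H_k$ satisfies $\|f_k\|_2^2\le N_k\|f\|_1^2$. The Radon transform is $Rf(u)=\int f\,d\sigma_u$, where $\sigma_u$ is the uniform probability measure on $\Sph^{n-1}\cap u^\perp$. It is a contraction of $L^1$ and annihilates odd functions. For even $k$, the operator $dR$ acts on $H_k$ as multiplication by $\tau_k$, where (cf. \cite{Gr})
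\begin{equation}\label{eq:tau}
\tau_0=d,\qquad\tau_{k+2}=-\frac{k+1}{k+d}\,\tau_k .
\end{equation}
Thus $\tau_2=-1$, and $|\tau_k|\le\frac3{n+1}$ for $k\ge4$.

\section{The stability of the minima of $c^{tr}(K)$ and $c_0(K)$}\label{sec:main}

\begin{theorem}\label{thm:tr}
There is an absolute constant $\gamma>0$ such that for any $K\in\K_n$ with $n\ge3$,
\[
c^{tr}(K)\ge1+\frac{2v_{n-1}}{v_n}+\gamma\left(\frac{A(K-K)}{n^{3/2}}+\frac{A(K)^2}{n^{1/2}}\right).
\]
In particular, if $K$ is centrally symmetric, then the excess is at least $\gamma n^{-3/2}A(K)$. For $n=2$ the inequality holds without the term containing $A(K-K)$.
\end{theorem}

\begin{theorem}\label{thm:refl}
There is an absolute constant $\gamma>0$ such that for any $K\in\K_n$ with $n\ge3$,
\[
c_0(K)\ge1+\frac{2v_{n-1}}{v_n}+\gamma\,\frac{A(K)}{n^{3/2}}.
\]
\end{theorem}

All these quantities are affine invariant. From now on, except in Section~\ref{sec:sharp}, we assume that $\vol(K)=v_n$. We put $M=\frac12(K-K)$, $b=b_K$, and
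\[
\eta(K)=n\left(\frac{v_n(c^{tr}(K)-1)}{2v_{n-1}}-1\right),\qquad\delta(K)=n(\bar b-1).
\]
By Cauchy's formula, $\bar b$ is the ratio of the surface areas of $K$ and $\B^n$, so $\delta\ge0$. The longest chord of $K$ parallel to $u$ has length $2\rho_M(u)$. Hence Cavalieri's principle gives, as in \cite{GL},
\begin{equation}\label{eq:basic}
\max_u\rho_M(u)b(u)=1+\frac\eta n,\qquad\text{and so}\qquad\rho_M^n\le e^\eta b^{-n}.
\end{equation}

We use two estimates for bodies of small surface area. To state them, let
\[
\beta(t)=\min\{t^2,|t|\},\qquad\theta(t)=\left(1+\tfrac tn\right)^{-n}-1+t,\qquad\psi(t)=t\log t-t+1 .
\]
These functions are nonnegative, and $\beta(t-1)\le C\psi(t)$ and $(\sqrt t-1)^2\le\psi(t)\le(t-1)^2$ for $t\ge0$. We say that $K$ is in \emph{minimal position} if no affine image of the same volume has smaller surface area. Petty \cite{Pe} showed that such a position exists, and that in it the surface area measure of $K$ is isotropic. In particular, $b\perp H_2$.

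\begin{prop}\label{prop:bright}
There is an absolute constant $\delta_0\in(0,1)$ such that if $n\ge2$, $K$ is in minimal position and $\delta=\delta(K)\le\delta_0$, then $y=n(b/\bar b-1)$ satisfies
\[
\int\beta(y)\le\delta,\qquad\int\theta(y)\le\frac\delta2 .
\]
\end{prop}

\begin{prop}\label{prop:radial}
There is an absolute constant $\delta_1>0$ such that if $n\ge2$ and $\delta=\delta(K)\le\delta_1$, then after a translation $o\in\inter K$, and $F=\rho_K^n$ satisfies
\[
\int\psi(F)\le C\delta,\qquad\|F_1\|_2\le C\sqrt n\,\delta .
\]
\end{prop}

We postpone their proofs, and continue with two lemmas.

\begin{lemma}\label{lem:flow}
Let $f$ be $\eta$ or $\delta$, and let $J$ be a continuous function on the convex bodies of volume $v_n$ with $J(\B^n)=0$. Let $\varepsilon,a>0$, and assume that $J(K)\le\varepsilon$ implies $J(K)\le af(K)$. Then $f(K)<\varepsilon/a$ also implies $J(K)\le af(K)$.
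\end{lemma}

\begin{proof}
Move the chords of $K$ parallel to a direction $u$ with constant speeds, so that $K_1=K$ and $K_{-1}$ is the mirror image of $K$ in $u^\perp$. Then $K_0$ is the Steiner symmetral. Let $x_t$ be the position of $x\in K$ at time $t\in[-1,1]$. The bodies
\[
\conv((K_t-x_t)\cup(K_t-x'_t)),\qquad\conv(K_t\cup(2x_t-K_t)),
\]
as well as the hyperplane projections of $K_t$, form linear parameter systems. By \cite{RS}, $c^{tr}(K_t)$, $c_0(K_t)$ and $\delta(K_t)$ are convex in $t$. They are also even, and hence largest at $t=1$.

Suppose that $J(K)>\varepsilon$. Finitely many Steiner symmetrizations take $K$ to a body with $J<\varepsilon$. Performing them continuously, we meet a body $K'$ with $J(K')=\varepsilon$ and $f(K')\le f(K)$. Thus $\varepsilon\le af(K)$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $n\ge3$, and let $g\in L^2$ be even with $g_0=g_2=0$. The only even solution of $f+dRf=g$ with $f_2=0$ is
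\[
f=g-dRg+Tg,\qquad\text{where}\quad Tg=\sum_{k\ge4}\frac{\tau_k^2}{1+\tau_k}\,g_k .
\]
It satisfies $\|f\|_1\le Cn\|g\|_1$. If $n\ge4$, then also $\|Tg\|_2\le Cn\|g\|_1$.
\end{lemma}

\begin{proof}
The formula is clear, since $|\tau_k|\le\frac34$ for $k\ge4$. Let $n\ge4$. From \eqref{eq:tau} and $N_k=\frac{(2k+n-2)(k+n-3)!}{k!\,(n-2)!}$ we get
\[
\frac{\tau_{k+2}^2N_{k+2}}{\tau_k^2N_k}=\frac{(k+1)(k+n-2)(2k+n+2)}{(k+2)(k+n-1)(2k+n-2)}\le1,
\]
because the denominator exceeds the numerator by $(n-2)(n-4)$. So $\tau_k^2N_k\le d^2$. Moreover, $|\tau_k|\le\frac3{k+1}$ for $k\ge4$, this being its value for $n=4$. Therefore
\[
\|Tg\|_2^2\le16\sum_{k\ge4}\tau_k^4N_k\,\|g\|_1^2\le Cn^2\|g\|_1^2 .
\]
For $n=3$ we write $Tg=4R^2g-\sum_{k\ge4}\frac{\tau_k^3}{1+\tau_k}g_k$, and use that $\sum\tau_k^6N_k$ converges, as $\tau_k=O(k^{-1/2})$ and $N_k=2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tr}]
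We have to show that $A(K)^2\le C\eta$ and, for $n\ge3$, that $A(M)\le Cn\eta$. Since $A\le2$, we may assume that $\eta$ is below a small absolute constant. We place $K$ in minimal position. Note that $\bar y=0$ and
\begin{equation}\label{eq:bn}
b^{-n}=\bar b^{-n}(1-y+\theta(y)).
\end{equation}
If $\delta\le\delta_0$, then Proposition~\ref{prop:bright} gives $\int b^{-n}\le(1+\frac\delta n)^{-n}(1+\frac\delta2)\le e^{-\delta/4}$. By the Brunn--Minkowski inequality and \eqref{eq:basic},
\begin{equation}\label{eq:chain}
1\le\int\rho_M^n\le e^\eta\int b^{-n}\le e^{\eta-\delta/4}.
\end{equation}
So $\delta\le\delta_0$ implies $\delta\le4\eta$. We apply Lemma~\ref{lem:flow} with $J$ equal to the value of $\delta$ in minimal position. It shows that $\delta\le4\eta$ whenever $\eta$ is small. Hence both propositions and \eqref{eq:chain} are available.

Translate $K$ as in Proposition~\ref{prop:radial}, and set
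\[
\rho=\rho_K,\qquad F=\rho^n,\qquad G=\rho^d,\qquad\phi=F-1 .
\]
Then $\bar\phi=0$, and Pinsker's inequality gives
\begin{equation}\label{eq:quad}
A(K)^2\le\|\phi\|_1^2\le2\int\psi(F)\le C\eta .
\end{equation}

Now let $n\ge3$, and write $f\approx g$ if $\|f-g\|_1\le C\eta$. From $F-\frac1nF\log F\le F^{d/n}\le1+\frac dn\phi$ we see that
\begin{equation}\label{eq:Psi}
\Psi:=n(1-G)+d\phi\qquad\text{satisfies}\qquad0\le\Psi\le\psi(F).
\end{equation}
Thus $n(RG-1)\approx dR\phi$. As $RG(u)=\vol_{n-1}(K\cap u^\perp)/v_{n-1}$, the function $n(b-RG)$ is nonnegative, and its integral is $\delta+\int\Psi\le C\eta$. Also, $n(b-1)-y=\delta+\frac\delta ny$, where $\|y\|_1\le2n$. Altogether,
\begin{equation}\label{eq:y}
y\approx n(RG-1)\approx dR\phi .
\end{equation}

Next we approximate $\rho_M^n$ in two ways. By \eqref{eq:basic}, \eqref{eq:chain}, \eqref{eq:bn} and Proposition~\ref{prop:bright},
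\[
\rho_M^n\approx b^{-n}\approx1-y .
\]
On the other hand, put $\check F(u)=F(-u)$. Since $2\rho_M(u)\ge\rho(u)+\rho(-u)$, we have $\rho_M^n\ge(F\check F)^{1/2}$. Furthermore,
\[
0\le1+\phi^e-(F\check F)^{1/2}=\tfrac12\big(F^{1/2}-\check F^{1/2}\big)^2\le\psi(F)+\psi(\check F).
\]
As $\int\rho_M^n\le e^\eta$, it follows that $\rho_M^n\approx1+\phi^e$. Comparing the two approximations and using \eqref{eq:y}, we obtain
\[
\phi^e+dR\phi^e\approx0 .
\]
Lemma~\ref{lem:inverse} now yields $\|\phi^e-\phi_2\|_1\le Cn\eta$. Since $y_2=0$, the component of $y-dR\phi$ in $H_2$ is $\phi_2$, whence $\|\phi_2\|_2\le C\sqrt{N_2}\,\eta\le Cn\eta$. Therefore
\begin{equation}\label{eq:even}
\|\phi^e\|_1\le Cn\eta ,
\end{equation}
and $A(M)\le2\|\rho_M^n-1\|_1\le Cn\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
Assume that $K$ contains $o$ and $x=ru$, where $r>0$ and $|u|=1$. Let $u^-=\{z:\langle z,u\rangle\le0\}$. The set $\conv(K\cup(2x-K))$ contains three non-overlapping parts: $K\cap u^-$, its reflection about $x$, and the convex hull of $K\cap u^\perp$ and its reflection about $x$. Applying the Brunn--Minkowski inequality to the sections of the third part, we get
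\begin{equation}\label{eq:three}
c_0(K)v_n\ge2\vol(K\cap u^-)+2r\vol_{n-1}(K\cap u^\perp).
\end{equation}

Define $\eta_0$ as $\eta$, with $c_0$ in place of $c^{tr}$. Apply \eqref{eq:three} to the Steiner symmetral of $K$ in direction $u$, with $o$ the midpoint and $x$ an endpoint of a longest chord parallel to $u$. We saw in the proof of Lemma~\ref{lem:flow} that symmetrization does not increase $c_0$. Hence, by \eqref{eq:basic}, $\eta_0\ge\eta$.

We need to show that $A(K)\le Cn\eta_0$. We may assume that $n\eta_0$ is small, and then we can use the position, the notation and the estimates of the previous proof. Let
\[
Uf(u)=\frac{nv_n}{2v_{n-1}}\int\sgn\langle u,v\rangle\,f(v)\,d\sigma(v).
\]
For $r=\rho(u)$, inequality \eqref{eq:three} reads
\begin{equation}\label{eq:point}
n(\rho\,RG-1)-U\phi\le\eta_0 .
\end{equation}

We claim that $g=\phi+y-U\phi$ satisfies $\int g_+\le C\eta_0$. Let $N=\{|\phi|>\frac12\}$, so that $\sigma(N)\le4\int\beta(\phi)\le C\eta$. By \eqref{eq:quad}, $|U\phi|\le C\sqrt n\,\|\phi\|_1\le C$ everywhere. Thus $|g|\le C+2\beta(\phi)+\beta(y)$ on $N$, and $\int_N|g|\le C\eta$. Outside $N$, the difference between $g$ and the left-hand side of \eqref{eq:point} is
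\[
\big(\phi-n(\rho-1)\big)+(1-\rho)y+\rho\big(y-n(RG-1)\big).
\]
The first term is at most $C\beta(\phi)$ in absolute value, and the second at most $|\phi y|\le\beta(\phi)+\beta(y)$. The third has $L^1$ norm at most $C\eta$ by \eqref{eq:y}. This proves the claim.

Since $\bar g=0$, we get $\|g\|_1\le C\eta_0$, and the same bound holds for $g^o=\phi^o-U\phi^o$. The operator $U$ annihilates even functions. For odd $k$ it acts on $H_k$ as multiplication by $m_k$, where $m_1=1$ and $m_{k+2}=-\frac k{k+n}m_k$ (cf. \cite{Gr}). Computing the $L^2$ norm of its kernel gives $\sum m_k^2N_k=(nv_n/2v_{n-1})^2\le Cn$. Consequently
\[
\|\phi^o-\phi_1\|_1=\Big\|g^o+\sum_{k\ge3\text{ odd}}\frac{m_k}{1-m_k}\,g_k\Big\|_1\le C\sqrt n\,\eta_0 .
\]
Finally, $\|\phi_1\|_2\le C\sqrt n\,\eta$ by Proposition~\ref{prop:radial}. Together with \eqref{eq:even}, this yields $A(K)\le\|\phi\|_1\le Cn\eta_0$.
\end{proof}

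\section{The brightness function of a body of small surface area}\label{sec:bright}

In this section and the next we treat separately the cases $n<n_0$ and $n\ge n_0$, where $n_0$ is a large absolute constant. In the first case, constants may depend on $n$, and we use Fuglede's theorem \cite{Fu}: for fixed $n$ and convex bodies $K$ of volume $v_n$ with centroid $o$,
\begin{equation}\label{eq:fuglede}
\|\rho_K-1\|_\infty\to0\quad\text{and}\quad\|\rho_K-1\|_2^2=O(\delta)\qquad\text{as }\delta(K)\to0 .
\end{equation}

We also need Lieb's sharp Hardy--Littlewood--Sobolev inequality in the form given by Beckner \cite{Be}: if $q\ge2$ and $\frac1p+\frac1q=1$, then
\begin{equation}\label{eq:beckner}
\sum_ka_k\|f_k\|_2^2\le\|f\|_p^2,\qquad\text{where}\quad a_k=\prod_{j=0}^{k-1}\frac{d/q+j}{d/p+j}.
\end{equation}
If $q\le d$, then $d/q\ge1$ and $d/p\le d-1$. So $a_2\ge q^{-2}$ and $a_{k+2}/a_k\ge(\frac{k+1}{k+d})^2$. By \eqref{eq:tau}, $\tau_k^2\le q^2a_k$ for all even $k\ge2$, which gives
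\begin{equation}\label{eq:hyper}
\|dR(f-\bar f)\|_2\le q\|f\|_p\qquad(2\le q\le d).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bright}]
We may assume that $\delta>0$. Recall that $y$ is even and $y_0=y_2=0$.

\emph{Step 1: a family of linear inequalities for $y$.} Let $\zeta$ be even and continuous with $\bar\zeta=0$, and put
\[
\chi(w)=\frac{nv_n}{2v_{n-1}}\int|\langle u,w\rangle|\,\zeta(u)\,d\sigma(u).
\]
Then $\chi$ is of class $C^2$ on the sphere, and $\bar\chi=0$. The quadratic form $Q=\nabla^2\chi+\chi I$ is given by
\[
Q(w)[z]=d\int\langle u,z\rangle^2\zeta(u)\,d\sigma_w(u)\qquad(z\perp w).
\]
In particular, $\Delta\chi+d\chi=\tr Q=dR\zeta$, so $\chi_k=-\tau_k\zeta_k/(\lambda_k-d)$ for even $k\ge2$.

Call $\zeta$ \emph{admissible} if $Q\ge-\frac12I$ everywhere. This holds, for instance, if $\zeta\ge-\frac12$. For admissible $\zeta$, the function $\frac12+\chi$ is an even support function, so $\chi\ge-\frac12$. Moreover, $1+\chi$ is the support function of a convex body $Z$, and
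\[
e^{-\kappa}:=\frac{\vol(Z)}{v_n}=\int(1+\chi)\det(I+Q).
\]
Cauchy's projection formula and Minkowski's first inequality give
\[
\int(1+\zeta)b=\frac{V(K,\dots,K,Z)}{v_n}\ge e^{-\kappa/n}\ge1-\frac\kappa n .
\]
The left-hand side equals $1+\frac\delta n+\frac{\bar b}n\int\zeta y$, and $\bar b\ge1$. Hence
\begin{equation}\label{eq:test}
-\int\zeta y\le\delta+\kappa_+ .
\end{equation}

By Bochner's formula, $\int|Q|^2=\sum(\lambda_k-1)(\lambda_k-d)\|\chi_k\|_2^2$, where $|Q|$ is the Hilbert--Schmidt norm. We use Jensen's inequality, the bound $\log(1+t)\ge t-t^2$ for $t\ge-\frac12$, and $\int\chi=\int\tr Q=0$, to obtain
\begin{equation}\label{eq:cost}
\kappa\le\int(\chi^2+|Q|^2)\le\sum_{k\ge2}\lambda_k(\lambda_k-d)\|\chi_k\|_2^2\le2\|dR\zeta\|_2^2 .
\end{equation}
For fixed $n$ we also record the expansion
\begin{equation}\label{eq:expand}
\frac{\vol(Z)}{v_n}=1-\frac n2\sum_k(\lambda_k-d)\|\chi_k\|_2^2+O\Big(\varepsilon\int(\chi^2+|Q|^2)\Big).
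\end{equation}
It follows by expanding the determinant, and is valid for every $C^2$ function $\chi$ with $\bar\chi=0$ and $|\chi|,|Q|\le\varepsilon$, where $\varepsilon$ is small.

\emph{Step 2: the case $n<n_0$.} By \eqref{eq:fuglede}, $\|y\|_\infty\to0$ as $\delta\to0$, so $\zeta=-4y$ is admissible. For even $k\ge4$,
\[
\frac n2\cdot\frac{\tau_k^2}{\lambda_k-d}\le\frac{3n}{2(n+1)^2(n+3)}\le\frac1{15}.
\]
Thus \eqref{eq:expand} gives $\kappa\le(\frac{16}{15}+o(1))\|y\|_2^2\le2\|y\|_2^2$, and \eqref{eq:test} gives $\|y\|_2^2\le\delta/2$. As $\theta(t)\le t^2$ for small $|t|$, we are done. From now on $n\ge n_0$.

\emph{Step 3: the negative part of $y$.} Apply Minkowski's inequality to $K$ and $\B^n+\frac{sv_n}{2v_{n-1}}[-u,u]$. The latter body has volume $(1+s)v_n$, and we get $\delta+sb(u)\ge\log(1+s)$. For $s=\sqrt\delta$ this gives $b\ge1-\frac32\sqrt\delta$, and so
\begin{equation}\label{eq:sup}
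y_-\le2n\sqrt\delta .
\end{equation}

Let $2\le q\le d$, $\xi=(y_-/\|y_-\|_q)^{q-1}$ and $\zeta=\frac{\sqrt\delta}q(\xi-\bar\xi)$. Then $\|\xi\|_p=1$ and $\zeta\ge-\frac12$. By \eqref{eq:test}, \eqref{eq:cost} and \eqref{eq:hyper}, $\frac{\sqrt\delta}q\|y_-\|_q\le3\delta$. Using \eqref{eq:sup} for $q>d$, we conclude that $\|y_-\|_q\le4q\sqrt\delta$ for all $q\ge2$. Since $\bar y=0$, and by expanding the exponential function, we obtain for small $\delta$
\begin{equation}\label{eq:moments}
\|y\|_1\le16\sqrt\delta,\qquad\int y_-^3e^{3y_-}\le C\delta^{3/2}.
\end{equation}

\emph{Step 4: the positive part of $y$ on great subspheres.} Let $v\perp w$ be unit vectors, and let $v_s=v\cos s+w\sin s$ with $|s|\le1$. As $b$ is a support function, $2b(v)\cos s\le b(v_s)+b(v_{-s})$. This implies
\[
y_+(v)\le ns^2+y_+(v_s)+y_+(v_{-s}).
\]
For $\varepsilon\le1$, the points $v_s$ with $|s|\le\varepsilon/\sqrt n$ form a band of measure at least $\gamma\varepsilon$. Averaging over this band with $\varepsilon=\delta^{1/6}$, we get, for every $w$,
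\begin{equation}\label{eq:trace}
Ry_+(w)\le\varepsilon^2+C\|y\|_1/\varepsilon\le C\delta^{1/3}.
\end{equation}

\emph{Step 5: conclusion.} Let now $\xi=\max\{-1,\min\{y,1\}\}$ and $\zeta=-4(\xi-\xi_0-\xi_2)$. For unit vectors $z\perp w$ we have $d^2\int\langle u,z\rangle^4d\sigma_w\le3$. Therefore
\[
Q(w)[z]\ge-4\sqrt3\left(\|\xi_+\|_{L^2(\sigma_w)}+|\xi_0|+\|\xi_2\|_{L^2(\sigma_w)}\right).
\]
The first term in the bracket is at most $(Ry_+(w))^{1/2}$. Writing $\xi_2(u)=\langle Bu,u\rangle$ with a traceless symmetric matrix $B$, we have
\[
\|\xi_2\|_{L^2(\sigma_w)}^2\le\frac{3|B|^2}{d(d+2)},\qquad\|\xi_2\|_2^2=\frac{2|B|^2}{n(n+2)}.
\]
So the other two terms are at most $C\|\xi\|_2\le C\|y\|_1^{1/2}$. By \eqref{eq:moments} and \eqref{eq:trace}, $\zeta$ is admissible if $\delta$ is small.

We have $\xi^2\le\xi y=\beta(y)$ and $\zeta_2=0$. Thus \eqref{eq:test} and \eqref{eq:cost} give
\[
4\int\beta(y)\le\delta+\frac{288}{(n+1)^2}\int\beta(y),
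\]
whence $\int\beta(y)\le\delta/3$. Finally, $\theta(t)\le\beta(t)$ for $t\ge0$, while for $-\frac n4\le t<0$ we have $\theta(t)\le t^2e^{3|t|}\le\beta(t)+4|t|^3e^{3|t|}$. By \eqref{eq:sup} and \eqref{eq:moments}, $\int\theta(y)\le\delta/3+C\delta^{3/2}\le\delta/2$.
\end{proof}

\section{The radial function of a body of small surface area}\label{sec:radial}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
We keep the notation $\rho,F,G,\phi,\Psi$ of Section~\ref{sec:main}; inequality \eqref{eq:Psi} holds whenever $o\in\inter K$. For $n<n_0$, place the centroid at $o$. Then the first assertion follows from \eqref{eq:fuglede}. So does the second, since $\rho^{n+1}=1+\frac{n+1}n\phi+O(\phi^2)$ is orthogonal to $H_1$. Let $n\ge n_0$ and $\delta>0$.

\emph{Step 1: the choice of the origin.} For $r\ge0$ let $\hat w(r)=\max\{\frac14,\min\{r^{d/2},2\}\}$ and $\omega(r)=1-1/\hat w(r)$. Put
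\[
J_K(x)=\frac1{v_n}\left(\int_K\omega(|z-x|)\,dz-\int_{\B^n}\omega(|z|)\,dz\right)=\frac1{v_n}\int_{(K-x)\triangle\B^n}|\omega(|z|)|\,dz .
\]
The function $J(K)=\min_xJ_K(x)$ is continuous, and $J(\B^n)=0$. Translate $K$ so that the minimum is attained at $o$, and assume for the moment that $J(K)$ is below a small absolute constant.

Note that $|\omega(t^{1/n})|$ lies between two absolute multiples of $\min\{|t-1|,1\}$. If $o\notin\inter K$, then $K$ misses the interior of a half of $\B^n$, and $J(K)\ge\gamma$. Hence $o\in\inter K$. In polar coordinates $J(K)=\int\big(\int_1^F\omega(t^{1/n})\,dt\big)$, so
\[
\gamma\Phi\le J(K)\le C\Phi,\qquad\text{where}\quad\Phi=\int\beta(\phi).
\]
Set $s=\sqrt G$ and $w=\hat w(\rho)=\max\{\frac14,\min\{s,2\}\}$. Since $r^d\omega'(r)=\hat w'(r)$, the equation $\nabla J_K(o)=0$ says that $w\perp H_1$. We also have $|\phi-\frac{2n}d(w-1)|\le C\beta(\phi)$. It follows that
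\begin{equation}\label{eq:low}
|\bar w-1|\le C\Phi,\qquad\|\phi_1\|_2\le C\sqrt n\,\Phi .
\end{equation}

\emph{Step 2: a lower bound for $\delta$.} Let $W(G)=\sqrt{G^2+d^{-2}|\nabla G|^2}-G$. The formula for surface area in polar coordinates gives
\begin{equation}\label{eq:delta}
\delta=n\int W(G)-\int\Psi .
\end{equation}
Put $G^*=(s-2)_+^2$. We claim that
\begin{equation}\label{eq:loss}
\Psi\le3(w-1)^2+nG^*(\rho-1)+C\rho G^* .
\end{equation}
The quotient $\psi(t^2)/(t-1)^2$ is increasing, and equals $8\log2-3<2.6$ at $t=2$. Also, $\psi(2.05^2)<2.9$, and $\psi\le1$ on $[0,1]$. Since $F=s^{2n/d}$ and $n$ is large, this gives $\Psi\le\psi(F)\le3(w-1)^2$ for $s\le2.05$. For $s>2.05$ we have $\Psi\le nG(\rho-1)$ and
\[
n(G-G^*)(\rho-1)\le4s\rho\log F\le16\rho s\log s\le C\rho G^* .
\]
This proves \eqref{eq:loss}.

Consider the set $\{s>2\}$, and let $\mu=\int_{\{s>2\}}F\le C\Phi$. If the set is empty, the terms containing $G^*$ below are zero. On this set $G^*=t^2G$ and $\nabla G^*=t\nabla G$ with $t=1-2/s\in(0,1)$. From $W(G)=d^{-2}|\nabla G|^2/(\sqrt{G^2+d^{-2}|\nabla G|^2}+G)$ we see that $W(G^*)\le W(G)$ there. Apply the isoperimetric inequality to the star body with radial function $(G^*+\varepsilon)^{1/d}$, and let $\varepsilon\to0$. Together with H\"older's inequality, this gives
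\[
\int(W(G^*)+G^*)\ge\|G^*\|_{n/d}\ge\mu^{-1/n}\int\rho G^* .
\]
Hence
\begin{equation}\label{eq:gain1}
n\int_{\{s>2\}}W(G)\ge\int nG^*(\rho-1)+\log\frac1\mu\int\rho G^* .
\end{equation}

To treat the set $\{s\le2\}$, let $f=\int_0^\infty e^{t\Delta}(w-\bar w)\,dt$, so that $-\Delta f=w-\bar w$. The heat semigroup on $\Sph^{n-1}$ satisfies
\[
\|\nabla e^{t\Delta}g\|_\infty^2\le\frac{n-2}{e^{2(n-2)t}-1}\|g\|_\infty^2
\]
by \cite[Theorem 4.7.2]{BGL}. Thus $X=4\nabla f$ satisfies $|X|\le C/\sqrt n\le\frac1{40}$. On $\{\frac14<s<2\}$ we use the Cauchy--Schwarz inequality
\[
W(G)\ge\tfrac1d\langle z,\nabla G\rangle+G\big(\sqrt{1-|z|^2}-1\big)
\]
with $z=X/s$, and obtain $W(G)\ge\frac2d\langle X,\nabla w\rangle-0.51|X|^2$. Elsewhere this inequality is trivial, as $\nabla w=0$ almost everywhere there. Since $w\perp H_1$ and $\lambda_2=2n$,
\[
\int\langle X,\nabla w\rangle=4\|w-\bar w\|_2^2,\qquad\int|X|^2\le\frac8n\|w-\bar w\|_2^2 .
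\]
Therefore
\begin{equation}\label{eq:gain2}
n\int_{\{s\le2\}}W(G)\ge3.9\,\|w-\bar w\|_2^2 .
\end{equation}

Combining \eqref{eq:low}--\eqref{eq:gain2}, we have
\[
\delta\ge0.9\int(w-1)^2-C\Phi^2+\Big(\log\frac1\mu-C\Big)\int\rho G^* .
\]
Here $\beta(\phi)\le C((w-1)^2+\rho G^*)$, and $F\le9\rho G^*$ on $\{s\ge3\}$. As $\Phi$ is small and $\mu\le C\Phi$, it follows that
\begin{equation}\label{eq:local}
\Phi+\log\frac1\Phi\int_{\{s\ge3\}}F\le C\delta .
\end{equation}
In particular, $J(K)\le C\delta$ whenever $J(K)$ is small. By Lemma~\ref{lem:flow}, $J(K)$ is small whenever $\delta$ is. So \eqref{eq:low} and \eqref{eq:local} hold for $\delta\le\delta_1$, and the second assertion follows.

\emph{Step 3: large values of $F$.} Let $\ell=\log\frac1\delta$ and
\[
V(t)=\int(F-e^t)_+=\frac{\vol(K\setminus e^{t/n}\B^n)}{v_n}.
\]
By \eqref{eq:local}, $V(3)\le C\delta/\ell\le\delta$. We use the Comparison Lemma of Nazarov, Sodin and Volberg \cite[\S2]{NSV}: if $\Pr$ is the uniform probability measure on a convex body and $P$ is a quadratic polynomial, then
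\[
\Pr(|P|\ge16r^2a)\le\Pr(|P|\ge a)^r\qquad\text{for all }a>0,\ r\ge1 .
\]
Take the body $K$, the polynomial $P(z)=|z|^2-1$, and $a=2\ell/n$. Then $\Pr(P\ge a)\le V(3)\le\delta$ and $\Pr(P\le-a)\le(1-a)_+^{n/2}\le\delta$. Since $P\ge2t/n$ outside $e^{t/n}\B^n$, we get $V(16r^2\ell)\le(2\delta)^r$. Thus
\[
\int_3^\infty V(t)\,dt\le16\ell\,V(3)+32\ell\int_1^\infty r(2\delta)^r\,dr\le C\delta .
\]
Finally, $\psi(F)\le C\beta(\phi)+\int_3^\infty(F-e^t)_+\,dt$ pointwise, so $\int\psi(F)\le C\delta$.
\end{proof}

\section{The optimality of the estimates}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that in each of the following cases there are convex bodies $K$ with the stated properties and with $A(K)>0$ arbitrarily small.
\begin{itemize}
\item[(1)] $n\ge3$, $K$ is $o$-symmetric, and $c^{tr}(K)=c_0(K)\le1+\frac{2v_{n-1}}{v_n}+Cn^{-3/2}A(K)$.
\item[(2)] $n\ge2$, $K$ is of constant width, and $c^{tr}(K)\le1+\frac{2v_{n-1}}{v_n}+Cn^{-1/2}A(K)^2$.
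\item[(3)] $n=2$, $K$ is $o$-symmetric, and $c^{tr}(K)=c_0(K)\le1+\frac4\pi+CA(K)^2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f$ be smooth with $\bar f=0$. For small $t>0$, let $K_t$ be the convex body with support function $1+tf$. The error terms below may depend on $n$ and $f$. The radial functions of $K_t$ and of its projections are $1+tf+O(t^2)$.

An ellipsoid attaining $A(K_t)$ is within $O(t)$ of $\B^n$. Hence its radial function is $1+tg+O(t^2)$ for some $g\in L=H_0\oplus H_1\oplus H_2$. Consequently, with the distance taken in $L^1$,
\begin{equation}\label{eq:Alow}
A(K_t)\ge nt\dist(f,L)-O(t^2).
\end{equation}
Put $\Lambda_t=v_n(c^{tr}(K_t)-1)/(2v_{n-1})$. If $f$ is even, then $c_0(K_t)=c^{tr}(K_t)$, and
\begin{equation}\label{eq:lin}
\Lambda_t=\frac{v_n}{\vol(K_t)}\max\rho_{K_t}b_{K_t}=1+t\max(f+dRf)+O(t^2).
\end{equation}
For $n=2$ and $f=\cos6\alpha$, where $\alpha$ is the polar angle, we have $f+Rf=0$. This proves (3).

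To prove (1) for $n=3$, any nonzero $f\in H_4$ will do. Let $n\ge4$, and let $\mu$ be the uniform probability measure on the points $\pm e_1,\dots,\pm e_n$. The function $g=1-e^{s\Delta}\mu$ is smooth and even, and it satisfies $g\le1$ and $g_0=g_2=0$. Let $f$ be the solution given by Lemma~\ref{lem:inverse}. Then $\Lambda_t\le1+t+O(t^2)$ by \eqref{eq:lin}.

As $s\to0$, the norm $\|f\|_1$ stays bounded, and $f$ tends weakly to $-\mu+dR\mu$ plus an $L^2$ function. Here $R\mu=\frac1n\sum\sigma_{e_i}$, and the measures $\mu$, $R\mu$, $\sigma$ are mutually singular. So the total variation distance of the limit from $L$ is at least $1+d=n$. Since $L$ has finite dimension, lower semicontinuity gives $\dist(f,L)\ge n/2$ for some $s>0$. By \eqref{eq:Alow}, $\Lambda_t-1\le3A(K_t)/n^2$ for small $t$, which is (1).

For (2) we take $f$ odd. Then $K_t$ has constant width $2$, and $\Lambda_t=v_n\max b_{K_t}/\vol(K_t)$. If $n=2$, then $f=\cos3\alpha$ gives $\Lambda_t=1+O(t^2)$. If $n\ge3$, let
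\[
f(x)=\sum_{1\le j\le n/3}x_{3j-2}x_{3j-1}x_{3j}=Y(x,x,x),
\]
where $Y$ is a symmetric traceless tensor. Then
\[
|Y|^2=\frac{\lfloor n/3\rfloor}6,\qquad\|f\|_2^2=\frac{6|Y|^2}{n(n+2)(n+4)},\qquad|Y(u,\cdot,\cdot)|^2\le\frac1{18}\quad(|u|=1).
\]
Let $Y_u$ be the traceless part of the restriction of $Y$ to $u^\perp$. Restricting lowers $|Y|^2$ by at most $3|Y(u,\cdot,\cdot)|^2$, and removing the trace lowers it by at most $|Y(u,\cdot,\cdot)|^2$. So $|Y_u|^2\ge|Y|^2-\frac29$. Using \eqref{eq:expand} in dimensions $n$ and $n-1$, we find
\[
\frac{\vol(K_t)}{v_n}=1-\frac{6|Y|^2}{n+4}t^2+O(t^3),\qquad b_{K_t}(u)=1-\frac{6|Y_u|^2}{n+3}t^2+O(t^3).
\]
Hence $\Lambda_t-1\le Ct^2/n$ for small $t$.

On the other hand, by \eqref{eq:beckner} with $q=4$, every polynomial $P$ of degree at most three satisfies $\|P\|_2^2\le27\|P\|_{4/3}^2\le27\|P\|_1\|P\|_2$. Thus $\dist(f,L)\ge\|f\|_2/27\ge\gamma/n$. By \eqref{eq:Alow}, $A(K_t)\ge\gamma t$ for small $t$, and (2) follows.
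\end{proof}

\section{Remarks and questions}\label{sec:remarks}

The bodies in (2) of Theorem~\ref{thm:sharp} have $A(K-K)=0$. Hence the linear term in Theorem~\ref{thm:tr} cannot be replaced by a multiple of $A(K)$. So, although $c^{tr}$ and $c_0$ have the same minimum and the same minimizers, for $n\ge3$ they have different stability exponents, namely $2$ and $1$. In the plane the exponent is $2$ for both, by (3) and the inequality $c_0\ge c^{tr}$. The reason is that there $I+dR$ vanishes on $H_k$ for every $k\equiv2\pmod4$. This is an infinitesimal form of the Radon curves in \cite[Theorem 2]{GL}.

As in \cite{RS,GL}, the estimates apply to circumscribed cylinders. The generators of such a cylinder are at least as long as any chord of $K$ parallel to them, so Theorem~\ref{thm:tr} has the following consequence.

\begin{cor}
For any centrally symmetric $K\in\K_n$ with $n\ge3$, there is a direction $u$ such that every cylinder containing $K$, with generators parallel to $u$, has volume at least
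\[
\left(\frac{2v_{n-1}}{v_n}+\gamma\,\frac{A(K)}{n^{3/2}}\right)\vol(K).
\]
\end{cor}

Our arguments determine the best constants only up to absolute factors.

\begin{problem}
Let $\gamma_n$ be the infimum of $n^{3/2}(c_0(K)-c_0(\B^n))/A(K)$ over the bodies $K\in\K_n$ that are not ellipsoids. By Theorems~\ref{thm:refl} and~\ref{thm:sharp}, for $n\ge3$ it lies between two positive absolute constants. Does $\gamma_n$ converge, and if so, what is its limit?
\end{problem}

\end{document}
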